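# Validity of the few-cycle soliton models in multilevel media

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a few-cycle pulse entering a transparent medium with any finite number of transitions far above and far below the pulse frequency. We reduce the Maxwell-Bloch equations to one scalar equation of modified Korteweg-de Vries–multiple-sine-Gordon type, and we prove an error bound for this reduction. The bound holds for every smooth, exponentially localized incident pulse, over any fixed number of dispersion lengths. It requires neither integrability nor a nonresonance condition. The usual modified Korteweg-de Vries and sine-Gordon models are special cases, so their two-cycle solitons approximate true solutions of the Maxwell-Bloch equations.

## 1 Introduction

A pulse of two optical cycles has no well-defined envelope, and its propagation must be described by an equation for the field itself. Leblond and Sanchez [1] obtained two such equations for two-level atoms. A modified Korteweg-de Vries (mKdV) equation results when the transition lies far above the pulse frequency, and a sine-Gordon (sG) equation when it lies far below. They left three problems open: to justify the mKdV model for an arbitrary number of levels, to generalize the short-wave model likewise, and to treat multilevel media with transitions on both sides of the pulse frequency.

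Formal expansions have since answered these questions in part. One transition on each side leads to the mKdV–sG equation [2, 3], and the case of two sets of lines is listed as open in [4]. The mKdV equation was derived from a general centrosymmetric Hamiltonian in [5]. The multilevel short-wave limit was studied in [6]. It gave a coupled system, which was reduced to double-sG equations for special three- and four-level atoms. Another four-level generalization of the sG equation is given in [7]. To our knowledge, none of these models has been proved to approximate the Maxwell-Bloch equations on the distance where solitons form. Error estimates exist for related problems: transparent geometric optics [8], diffractive short pulses [9], KdV limits of quadratic hyperbolic systems [10], and the short-pulse equation [11].

This paper settles the three problems, with an error bound, for a linearly polarized wave in an absorbing medium made of two independent families of atoms. There are two main obstacles. First, light can resonate with the excited levels of even parity. A direct energy estimate then lets errors grow over a distance much shorter than the dispersion length. We construct an energy in which these resonances cancel. Second, a general pulse leaves the low-frequency transitions excited, and is followed by a long wake. We handle it with a one-sided weight and the passivity of the medium.

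Section 2 presents the model. Sections 3 and 4 treat the response of the two families of atoms. Section 5 gives the model equation and proves its validity, and section 6 is devoted to its solitons.

## 2 Model

The medium fills the half-space $z>0$, and $z<0$ is vacuum. A linearly polarized plane wave propagates along $z$. Its duration is of order $1/\varepsilon$ and its amplitude of order $\varepsilon$, where $\varepsilon$ is small. Relaxation is neglected.

The *ultraviolet* atoms have $\ell$ levels, a Hamiltonian $H$ and a dipole matrix $\mu$. They start in their ground state $|0\rangle$, which is nondegenerate and has energy $0$. They are centrosymmetric: a unitary involution $\Pi$ commutes with $H$, anticommutes with $\mu$ and fixes $|0\rangle$.

The *infrared* atoms have Hamiltonian $\delta h$ and dipole matrix $m$, where $h,m$ are arbitrary Hermitian matrices and $0<\delta\le\varepsilon^2$. Their density relative to the first family is $\varepsilon^4/\delta$, so that both families act over the same distance $\varepsilon^{-3}$. Their initial density matrix $\rho_0$ commutes with $h$. We assume that its populations $p_a$ and the eigenvalues $h_a$ satisfy
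$$p_a>p_b\ \Longrightarrow\ h_a<h_b. \tag{1}$$
This holds for a thermal state, or a nondegenerate ground state. The matrices $H,\mu,h,m,\rho_0$ do not depend on $\varepsilon$ or $\delta$.

In units where $c$, $\hbar$ and $4\pi$ times the ultraviolet density equal $1$, the Maxwell-Bloch equations are
$$i\partial_t\psi=(H-E\mu)\psi,\qquad i\partial_t\rho=[\delta h-Em,\rho], \tag{2}$$
$$\partial_tB+\partial_zE=0,\qquad \partial_tE+\partial_zB=-(\partial_tP+\varepsilon^4J)\,\mathbf 1_{z>0}. \tag{3}$$
Here $P=\langle\psi,\mu\psi\rangle$ and $J=\mathrm{tr}(i[h,m]\rho)$, so that $\varepsilon^4J$ is the infrared current. Setting $\mu=0$ or $m=0$ removes one family.

The incident profile is a real function $f(\tau)$ such that
$$f\in H^k(\mathbb R)\ \text{for all }k,\qquad e^{-2\kappa\tau}f\in L^2(\mathbb R)\ \text{for some }\kappa>0. \tag{4}$$
We remove its remote wings by setting $f_\varepsilon(\tau)=f(\tau)\vartheta(\varepsilon\tau)$, where $\vartheta\in C_c^\infty(-1,1)$ equals $1$ near $0$. For $t\le t_0=-\varepsilon^{-2}$ the medium is at rest and
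$$E=B=\varepsilon f_\varepsilon(\varepsilon(t-z)).$$

The system is semilinear, and $\partial_tP$ and $J$ are bounded. Integration along characteristics therefore gives a unique global solution, smooth in $t$. The energy
$$\frac12\int(E^2+B^2)\,dz+\int_0^\infty\Big(\langle\psi,H\psi\rangle+\varepsilon^4\,\mathrm{tr}\,h(\rho-\rho_0)\Big)dz \tag{5}$$
is conserved and is $O(\varepsilon)$.

We fix any $Z>0$ and consider times $t\le t_1=Z\varepsilon^{-3}$. The medium then remains at rest for $z\ge z_1=(Z+2)\varepsilon^{-3}$. We use the scaled quantities
$$T=\varepsilon t,\quad X=\varepsilon z,\quad \mathcal E=E/\varepsilon,\quad \mathcal B=B/\varepsilon,\quad \nu=\delta/\varepsilon\le\varepsilon,$$
and put $T_0=\varepsilon t_0$, $X_1=\varepsilon z_1$. Primes and superscripts $(k)$ denote $T$-derivatives. The symbol $\|\cdot\|$ is the $L^2$ norm in the space variable in use.

## 3 Long-wave approximation

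Write $\psi=e^{i\alpha}\big(\sqrt{1-|w|^2}\,|0\rangle+w\big)$ with $w\perp|0\rangle$. Let $d=\mu|0\rangle$, and let $(w,\tilde w)=2\,\mathrm{Re}\langle w,\tilde w\rangle$. In these coordinates the first equation (2) becomes
$$i\partial_tw=Hw-E\nabla P(w),\qquad P(w)=\sqrt{1-|w|^2}\,(d,w)+\langle w,\mu w\rangle, \tag{6}$$
together with $\partial_t\alpha=E\,\mathrm{Re}\langle d,w\rangle/\sqrt{1-|w|^2}$. The gradient is taken with respect to $(\cdot,\cdot)$.

Let $G$ be the inverse of $H$ on the excited states, with $G|0\rangle=0$. Define
$$\chi_1=2\langle d,Gd\rangle,\qquad \chi_2=2\langle d,G^3d\rangle,$$
$$\chi_3=4\langle d,G\mu G\mu Gd\rangle-4\langle d,Gd\rangle\langle d,G^2d\rangle, \tag{7}$$
and the refractive index $n=\sqrt{1+\chi_1}$. Either $\chi_2>0$, or $d=0$ and all three coefficients vanish.

The following lemma is a form of the adiabatic expansion to all orders (see [12]).

**Lemma 1.** *Let $N\ge8$. Suppose that $\mathcal E^{(k)}$ is bounded by $A$ in $L^2\cap L^\infty(dX)$ for $k\le N$ and $t\le t_*\le t_1$. Then, for small $\varepsilon$ and $t\le t_*$,*
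$$|\partial_t^kw|\le C_A\,\varepsilon^{k+1}\qquad(k\le N-3),$$
$$P=\varepsilon\chi_1\mathcal E+\varepsilon^3(\chi_3\mathcal E^3-\chi_2\mathcal E'')+\varepsilon^5R, \tag{8}$$
*where $R^{(k)}$ is bounded by $C_A$ in $L^2\cap L^\infty(dX)$ for $k\le N-8$.*

*Proof.* Give $\partial_t^aE$ the rank $a+1$. Equation (6), written as $w=G(i\partial_tw+E\nabla P(w))$, determines recursively a unique formal solution $w_\infty=\sum_{k\ge1}w_k$. Each $w_k$ is a polynomial of rank $k$ in $E$ and its derivatives.

The truncation $\bar w=\sum_{k\le N}w_k$ solves (6) with a residual $O(\varepsilon^{N+1})$. With the phase defined by the equation for $\alpha$, it gives a state that solves (2) with a residual of the same size. The Schrödinger flow is unitary and acts for a time $O(\varepsilon^{-3})$. Hence $w=\bar w+O(\varepsilon^{N-2})$.

For a smooth function $F$, repeated use of (6) expresses $\partial_t^kF(w)$ as a smooth function of $w,E,\dots,\partial_t^{k-1}E$. The same identity holds for the formal series. Thus $\partial_t^kF(w)$ equals the part of rank at most $N$ of $\partial_t^kF(w_\infty)$, up to $O(\varepsilon^{N-2})$. This remainder vanishes for $X\ge X_1$, so it is $O(\varepsilon^{N-3})$ in $L^2(dX)$. Taking $F(w)=w$ gives the first claim.

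For the second claim it remains to compute $P(w_\infty)$ up to rank 4. It is odd in $E$, by centrosymmetry. Its linear part is $(d,(H-i\partial_t)^{-1}d\,E)$, which gives $\chi_1E-\chi_2\partial_t^2E$ and no odd derivatives. For constant $E$, it is minus the derivative of the ground-state energy of $H-E\mu$. Fourth-order perturbation theory then gives $\chi_3E^3$.

The only other candidate is $E^2\partial_tE$. Now $E\,\partial_tP=\partial_t\langle w,Hw\rangle$ is an exact derivative, whereas $\int E\,\partial_t(E^2\partial_tE)\,dt=-\int E^2(\partial_tE)^2dt$ does not vanish on test functions. So this term is absent. ∎

## 4 Short-wave approximation

The infrared atoms obey $\rho'=-i[\nu h-\mathcal Em,\rho]$. For $\nu=0$ the solution is the sudden approximation [13],
$$\rho=e^{im\theta}\rho_0e^{-im\theta},\qquad \theta=\int_{-\infty}^T\mathcal E.$$
Put $h(\theta)=e^{-im\theta}he^{im\theta}$. Let $m=\sum m_aQ_a$ be the spectral decomposition of $m$. The energy given to the atom, in units of $\delta$, is the trigonometric polynomial
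$$U(\theta)=\mathrm{tr}\big((h(\theta)-h)\rho_0\big)=\sum_{a,b}\mathrm{tr}(Q_ahQ_b\rho_0)\big(e^{i(m_b-m_a)\theta}-1\big). \tag{9}$$
Since $h_\theta(0)=i[h,m]$, the current in this approximation is $J=U_\theta(\theta)$. The response thus depends on a single scalar, whatever the number of levels.

The next lemma compares it with the exact response. Its first part is a quantitative form of passivity [14].

**Lemma 2.** *There is $c_0>0$ such that, for every $\sigma$ unitarily equivalent to $\rho_0$,*
$$\mathrm{tr}\,h(\sigma-\rho_0)\ge c_0\,\mathrm{tr}(\sigma-\rho_0)^2. \tag{10}$$
*In particular $U\ge0$. Let $\Theta(T)$ be any smooth real function, and set*
$$e=\mathcal E-\Theta',\qquad \sigma=e^{-im\Theta}\rho\,e^{im\Theta},\qquad \mathcal U=\mathrm{tr}\,h(\sigma-\rho_0).$$
*Then*
$$\big|e\,(J-U_\theta(\Theta))-\mathcal U'\big|\le C\min(1,|\Theta|)\,(|e|+\nu)\,\mathcal U^{1/2}. \tag{11}$$

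*Proof.* For small $c_0$, condition (1) still holds with $h+2c_0\rho_0$ in place of $h$. By the trace rearrangement inequality, $\rho_0$ minimizes $\mathrm{tr}((h+2c_0\rho_0)\sigma)$ on its unitary orbit. Since $2\,\mathrm{tr}\,\rho_0(\rho_0-\sigma)=\mathrm{tr}(\sigma-\rho_0)^2$, this is (10).

Next, $\sigma'=ie[m,\sigma]-i\nu[h(\Theta),\sigma]$. Using $[h,\rho_0]=0$, we get
$$\mathcal U'=e\,\mathrm{tr}\big(h_\theta(0)(\sigma-\rho_0)\big)-i\nu\,\mathrm{tr}\big([h,h(\Theta)](\sigma-\rho_0)\big),$$
$$J-U_\theta(\Theta)=\mathrm{tr}\big(h_\theta(\Theta)(\sigma-\rho_0)\big).$$
Both $h_\theta(\Theta)-h_\theta(0)$ and $[h,h(\Theta)]$ are $O(\min(1,|\Theta|))$. So (11) follows from (10). ∎

We shall also need the derivatives of the current. Differentiating the equation for $\rho$ shows that $|J^{(k)}|$ is bounded by a sum of products of factors $\nu$ and $|\mathcal E^{(a)}|$. Each product has total rank $k$, where $\nu$ has rank 1 and $\mathcal E^{(a)}$ has rank $a+1$. Moreover $J=0$ for $X\ge X_1$, and the constant $\nu$ is bounded in $L^2(0,X_1)$.

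## 5 Mixed approximation

### 5.1 A generalized mKdV–sine-Gordon equation

By (8), the Maxwell equations in the medium are
$$\mathcal B'+\partial_X\mathcal E=0,\qquad n^2\mathcal E'+\partial_X\mathcal B=-\varepsilon^2s,$$
$$s=(\chi_3\mathcal E^3-\chi_2\mathcal E'')'+J+\varepsilon^2R'. \tag{12}$$
Introduce the variables
$$\tau=\varepsilon(t-nz)=T-nX,\qquad \zeta=\varepsilon^3z=\varepsilon^2X.$$
Looking for a forward wave $\mathcal E\approx u(\zeta,\tau)$ leads to
$$\boxed{\,2n\,\partial_\zeta u+\partial_\tau\big(\chi_3u^3-\chi_2\partial_\tau^2u\big)+U_\theta(\Theta)=0,\qquad \Theta=\int_{-\infty}^\tau u.\,} \tag{13}$$

**Theorem.** *Assume (1) and (4).*

*(i) Equation (13) with the Fresnel datum $u(0,\tau)=2f(\tau)/(1+n)$ has a unique solution for $\zeta\ge0$ such that*
$$\|u\|_{H^k(d\tau)}+\|e^{-2\kappa\tau}u\|_{L^2(d\tau)}\ \text{ is locally bounded in }\zeta\text{ for every }k. \tag{14}$$

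*(ii) For every $Z>0$ there are $C,\varepsilon_0>0$ with the following property. For $\varepsilon<\varepsilon_0$, $0<\delta\le\varepsilon^2$ and $t_0\le t\le Z\varepsilon^{-3}$, the exact field satisfies*
$$\left(\int_0^{z_1}\big|\varepsilon^{-1}E(z,t)-u(\zeta,\tau)\big|^2\,\frac{\varepsilon\,dz}{1+e^{\kappa\tau}}\right)^{1/2}\le C\Big(\varepsilon^2+\frac\delta\varepsilon\Big). \tag{15}$$
*In addition, for each fixed $\tau_1$, we have $\varepsilon^{-1}E-u=O\big((\varepsilon^2+\delta/\varepsilon)^{2/3}\big)$ uniformly in the part of this region where $\tau\le\tau_1$.*

The weight in (15) discounts only the distant wake. The profile $f$ need not be small or of zero area, and the atoms need no preparation.

For $m=0$, equation (13) is the multilevel mKdV equation conjectured in [1] and derived formally in [5]. Its dispersion coefficient $\chi_2/2n$ equals $\frac16d^3k/d\omega^3$ at $\omega=0$, and $\chi_3$ is the static Kerr susceptibility. For two levels, $\chi_2=2|d|^2/\Omega^3$ and $\chi_3=-4|d|^4/\Omega^3$, in agreement with [1]. The choice $\mu=0$, $\delta=\varepsilon^3$ is the short-wave scaling of [1], whose small parameter is our $\varepsilon^2$. In both cases the error (15) is $O(\varepsilon^2)$.

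Sections 5.2 and 5.3 bound the exact solution uniformly in $\varepsilon$. Section 5.4 constructs $u$, and section 5.5 compares the two.

### 5.2 Bounds on the low-order derivatives

Let $\Omega_j$ be the distinct energies of the excited levels of even parity, and set $K=4\ell+32$. By Hermite interpolation, choose a real polynomial $\Gamma_2(\xi)$ of degree less than $2\ell$ such that
$$\Gamma_2(\Omega_j^2)=1,\qquad \frac{d\Gamma_2}{d\xi}(\Omega_j^2)=-\frac{2K+1}{2\Omega_j^2}. \tag{16}$$
If there is no such level, take $\Gamma_2=1$. Put $r=2\deg\Gamma_2$, $V=(E,B,w)$ and
$$Y(t)=1+\sup_{\tilde t\le t}\ \max_{k\le K+r}\ \varepsilon^{-\min(k,K)-1/2}\,\|\partial_t^kV(\tilde t)\|_{L^2(dz)}.$$

Suppose that $Y\le M$ and $|w|\le1/2$ up to a time $t_*\le t_1$. We shall show that, for $\varepsilon<\varepsilon_0(M)$, we have $Y(t_*)\le C_*$ with $C_*$ independent of $M$. Since $Y(t_0)=O(1)$, and $|w|=O(\varepsilon)$ by Lemma 1, the choice $M=2C_*$ then gives $t_*=t_1$ by continuity. Below, $C$ is independent of $M$, while $C_M$ may depend on it.

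Let $S_k(T)$ be $1$ plus the supremum, up to time $T$, of $\|\mathcal E^{(k)}\|+\|\mathcal B^{(k)}\|$ in $L^2(\mathbb R,dX)$. By (5) and (10), $S_0\le C$.

Since $\partial_X\mathcal E=-\mathcal B'$, the derivatives $\mathcal E^{(k)}$ with $k\le K-1$ are bounded by $C_M$ in $L^\infty$. Lemma 1 therefore applies with $N=K-1$. For $k\le K-10$ it gives $\|s^{(k)}\|_\infty\le C_M$ and $\|s^{(k)}\|\le C_M/\varepsilon$. Equations (12) and the Sobolev inequality then yield
$$\|\mathcal E^{(k)}\|_\infty^2+\|\mathcal B^{(k)}\|_\infty^2\le CS_kS_{k+1}. \tag{17}$$

Write
$$[\![g]\!]=\varepsilon^2\int_{T_0}^T\!\int_0^\infty g\,dX\,d\tilde T.$$
We write $g\simeq\tilde g$ if $[\![g-\tilde g]\!]\to0$ as $\varepsilon\to0$, for fixed $M$ and uniformly in $T\le\varepsilon t_*$. The $T$-derivative of any quantity bounded by $C_M$ in $L^1(dX)$ is $\simeq0$. So are the terms below that contain $\varepsilon^2R$.

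For $1\le k\le K-10$, the energy identity of (12), including the vacuum, gives
$$S_k^2\le C+C\sup\big|[\![\mathcal E^{(k)}s^{(k)}]\!]\big|, \tag{18}$$
where the supremum is over earlier times. The $\chi_2$ term is an exact derivative, and integration by parts gives
$$\mathcal E's'\simeq3\chi_3\,\mathcal E\mathcal E'^3+\mathcal E'J',\qquad \mathcal E''s''\simeq15\chi_3\,\mathcal E\mathcal E'\mathcal E''^2+\mathcal E''J''. \tag{19}$$
We control these quartic terms as in the conservation laws of the mKdV equation. For this we must first separate the two directions of propagation.

**Counterpropagating waves.** Let $u_\pm=(\mathcal E\pm\mathcal B/n)/2$ and $D_\pm=n\partial_T\pm\partial_X$. Then
$$\mathcal E=u_++u_-,\qquad 2nD_\pm u_\pm=-\varepsilon^2s. \tag{20}$$
At $X=0$, the $u_\pm$ are linear combinations of the incident and reflected waves. The reflected wave is recorded unchanged in the vacuum. Hence the traces of $u_\pm^{(k)}$ have $L^2(dT)$ norm at most $CS_k$.

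Take $g_+=(u_+^{(a)})^4$ and $g_-=(u_-^{(b)})^4$ with $a,b\le3$. By (20), $\iint|D_\pm g_\pm|\le C_M$. Integration along characteristics gives $g_\pm\le\alpha_\pm(T\mp nX)$ with $\|\alpha_\pm\|_{L^1}\le C_M$. Therefore $[\![g_+g_-]\!]\le C_M\varepsilon^2$.

By Hölder's inequality, any monomial of degree at least four in these derivatives that contains both a $+$ and a $-$ factor is then $\simeq0$. The quartic terms of (19) thus split into the sum of the same expressions in $u_+$ and in $u_-$.

**First and second derivatives.** Let $v=u_\pm$, and let $I=v^4$ or $I=v^2v'^2$. Integrating $2nD_\pm I=-\varepsilon^2(I_vs+I_{v'}s')$ gives
$$\big|[\![I_vs+I_{v'}s']\!]\big|\le C\int_0^\infty I\,dX+C\int_{T_0}^TI|_{X=0}\,d\tilde T. \tag{21}$$

For $I=v^4$, dropping mixed monomials and exact derivatives gives
$$I_vs\simeq-12\chi_2\,vv'^3+4v^3J.$$
By (17), the right side of (21) and $[\![\,|v|^3]\!]$ are at most $CS_1$. Hence $\chi_2|[\![vv'^3]\!]|\le CS_1$. Recall that $\chi_3=0$ if $\chi_2=0$, and that $\|J'\|\le C$ by section 4. Equations (18) and (19) give $S_1^2\le CS_1$, so $S_1\le C$.

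For $I=v^2v'^2$, the right side of (21) is now at most $C$. We have
$$I_vs+I_{v'}s'\simeq-2(vv'^2+v^2v'')\,s\simeq-6\chi_2\,vv'v''^2-2(vv'^2+v^2v'')(3\chi_3v^2v'+J).$$
The last product has $L^1(dX)$ norm at most $CS_2$, and $\|J''\|\le C$. It follows that $S_2^2\le CS_2$, so $S_2\le C$.

**Higher derivatives.** Let $3\le k\le K-10$, and suppose that the lower $S_a$ are bounded. One integration by parts removes $\mathcal E^{(k+1)}$ from $\mathcal E^{(k)}(\mathcal E^3)^{(k+1)}$. By (17), what remains has $L^1$ norm at most $CS_k^2$. Also $\|J^{(k)}\|\le C$. Gronwall's lemma applied to (18) gives $S_k\le C$.

We can now apply Lemma 1 again, with $N=K-11$ and with a bound $A$ independent of $M$.

### 5.3 Bounds on the highest derivatives

This step is a modified energy argument in the sense of [15]. We return to the variables $t,z$.

Let $q=(E,w)$, with the scalar product $E\tilde E+(w,\tilde w)$. Split $w=x+y$ into its odd and even parts, with $y=\sum y_j$ and $Hy_j=\Omega_jy_j$. Set
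$$W(q)=E\big(P(w)-(d,w)\big)=E\,(y,\mu x)+O(|q|^4),\qquad \Upsilon=\varepsilon^{K+1/2}Y(t).$$
By the definition of $Y$ and by section 5.2,
$$\|\partial_t^aq\|\le\varepsilon^{\min(a-K,0)}\Upsilon\quad(a\le K+r),\qquad |\partial_t^aq|\le C\varepsilon^{a+1}\quad(a\le K-14). \tag{22}$$

In a product of derivatives of total order at most $K+r+1$, every factor but the highest has order at most $K-15$. We estimate the highest factor in $L^2$ and the others in $L^\infty$. This gives
$$\|\partial_t^a\nabla W\|\le C\varepsilon^{1+\min(a-K,0)}\Upsilon\quad(a\le K+r),$$
$$\varepsilon^4\|\partial_t^aJ\|\le C\varepsilon^3\Upsilon\quad(K\le a\le K+r).$$
Since $d$ is odd, (6) gives
$$\partial_ty_j=-i\Omega_jy_j+i\nabla_{y_j}W. \tag{23}$$
So $y$ gains a factor $\varepsilon$ over (22): in $L^2$ for $a\le K-1$, and in $L^\infty$ for $a\le K-15$.

Call a density *negligible*, written $\sim0$, if its integral over $z>0$ has the form $\frac d{dt}O(\varepsilon\Upsilon^2)+O(\varepsilon^3\Upsilon^2)$.

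Let $\Gamma$ be either $\Gamma_1=1$ or $\Gamma_2$, and define
$$\Lambda=\Gamma(-\partial_t^2)\,\partial_t^K,\qquad \mathcal Q_\Gamma=\frac12\int\big((\Lambda E)^2+(\Lambda B)^2\big)dz+\int_0^\infty\langle\Lambda w,H\Lambda w\rangle\,dz.$$
Apply $\Lambda$ to (3) and (6), and pair the latter with $\Lambda\partial_tw$. The terms containing $d$ cancel. Thus $d\mathcal Q_\Gamma/dt$ is the integral over $z>0$ of
$$(\Lambda\partial_tw,\Lambda\nabla_wW)-\Lambda E\,\partial_t\Lambda\partial_EW-\varepsilon^4\Lambda E\,\Lambda J\ \sim\ -\Lambda q\cdot\partial_t\Lambda\nabla W. \tag{24}$$

Let $\mathcal A=\nabla^2W(q)$, which is $O(\varepsilon)$. For $k=K+l$ with $0\le l\le r$, the chain rule gives
$$\partial_t^{k+1}\nabla W=\mathcal A\,\partial_t^{k+1}q+(k+1)(\partial_t\mathcal A)\,\partial_t^kq+\cdots. \tag{25}$$

**The omitted terms are negligible in (24).** Each contains $p\ge2$ derivatives of $q$, of orders between $1$ and $k-1$ and with sum $k+1$. By (22), its $L^2$ norm is $O(\varepsilon^3\Upsilon)$ if one order exceeds $K$, and $O(\varepsilon^{l+p}\Upsilon)$ otherwise. Only the case $l=0$, $p=2$ needs attention.

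Up to negligible terms, this case contributes
$$\nabla^3W(0)[\Lambda q,\partial_t^aq,\partial_t^bq],\qquad a+b=K+1,\quad 2\le b\le a\le K-1.$$
Exactly one factor in each monomial is a component of $y$. If it is the second or third factor, the gain from (23) suffices.

Otherwise the monomial has the form $(\Lambda y,F)$, with $\|F\|\le C\varepsilon^2\Upsilon$ and $\|\partial_tF\|\le C\varepsilon^3\Upsilon$. Substituting $\Lambda y=G(i\partial_t\Lambda y+\Lambda\nabla_yW)$ and integrating by parts in $t$ shows that it is negligible.

**The main terms.** Put $\tilde\Gamma=(K+1)\Gamma+2\xi\,d\Gamma/d\xi$ and $\tilde\Lambda=\tilde\Gamma(-\partial_t^2)\partial_t^K$. By (25) and the symmetry of $\mathcal A$, the density (24) is equivalent to
$$\tfrac12\,\Lambda q\cdot(\partial_t\mathcal A)\Lambda q-\Lambda q\cdot(\partial_t\mathcal A)\tilde\Lambda q. \tag{26}$$
Since $\partial_ty=O(\varepsilon^3)$, for any vectors $v,\tilde v$ we have
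$$v\cdot(\partial_t\mathcal A)\tilde v=(v_y,\mathcal M\tilde v)+(\tilde v_y,\mathcal Mv)+O(\varepsilon^3|v||\tilde v|),$$
where $\mathcal Mv=\mu(v_x\,\partial_tE+v_E\,\partial_tx)$. Here $\mathcal M=O(\varepsilon^2)$ and $\partial_t\mathcal M=O(\varepsilon^3)$.

Let $\beta_j=(\partial_t^Ky_j,\mathcal M\partial_t^Kq)$. These resonant terms are of size $\varepsilon^2\Upsilon^2$, which is too large by a factor $1/\varepsilon$, so they must be made to cancel.

By (23), up to negligible terms, each extra derivative on $y_j$ can be replaced by $-i\Omega_j$. Each extra derivative on $q$ can be moved onto $y_j$ by parts, and then gives $+i\Omega_j$. For even $l,\tilde l\le r$, therefore,
$$\big(\partial_t^{K+l}y_j,\ \mathcal M\,\partial_t^{K+\tilde l}q\big)\sim(-\Omega_j^2)^{(l+\tilde l)/2}\beta_j .$$
Thus (26) is equivalent to
$$\sum_j\big(\Gamma^2-2\Gamma\tilde\Gamma\big)\big|_{\xi=\Omega_j^2}\,\beta_j=-\sum_j\Big((2K+1)\Gamma^2+4\xi\,\Gamma\frac{d\Gamma}{d\xi}\Big)\Big|_{\xi=\Omega_j^2}\,\beta_j.$$
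For $\Gamma_1$ this is $-(2K+1)\sum\beta_j$. For $\Gamma_2$, by (16), it is $+(2K+1)\sum\beta_j$. The resonant terms cancel in the positive energy $\mathcal Q=\mathcal Q_{\Gamma_1}+\mathcal Q_{\Gamma_2}$, and
$$\mathcal Q(t)\le C\varepsilon^{2K+1}+C\varepsilon\Upsilon(t)^2+C\varepsilon^3\int_{t_0}^t\Upsilon^2. \tag{27}$$

**Closing the estimate.** We use the Landau–Kolmogorov inequality for $L^2$-valued functions on a half-line:
$$\sup\|\partial^ag\|\le\eta\sup\|\partial^bg\|+C_\eta\sup\|g\|\qquad(0<a<b,\ \eta>0).$$
The energy $\mathcal Q$ controls $\partial_t^KV$ and $\Gamma_2(-\partial_t^2)\partial_t^KV$. The inequality in the variable $t$ therefore bounds all orders from $K$ to $K+r$ by $C\sup\mathcal Q^{1/2}$. In the variable $T$, together with (5), it bounds the orders below $K$.

Hence $Y^2\le C(1+\varepsilon^{-2K-1}\sup\mathcal Q)$. By (27) and Gronwall's lemma, $Y\le C_*$. This closes the continuity argument. In particular, (12) holds up to $t_1$, with $\mathcal E,\mathcal E',\mathcal E'',\mathcal B'$ and $R'$ uniformly bounded in $L^2\cap L^\infty(dX)$.

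### 5.4 Solution of the model equation

We use Kato's one-sided weights [17]. For any smooth functions $\varphi,g,e$ of $\tau$,
$$\varphi e\,(ge)'=\big(\tfrac12\varphi ge^2\big)'+\tfrac12(\varphi g'-\varphi'g)e^2,$$
$$-\varphi e\,e'''=\big(\tfrac12\varphi e'^2-\varphi ee''+\varphi'ee'-\tfrac12\varphi''e^2\big)'-\tfrac32\varphi'e'^2+\tfrac12\varphi'''e^2. \tag{28}$$

In (13), replace $U_\theta(\Theta)$ by
$$J_L=c_L(\tau)\,U_\theta(\Theta_L),\qquad \Theta_L=\int_{-L}^\tau u.$$
The cutoff $c_L$ equals $1$ on $[-L,L]$ and decreases to $0$, with a fixed profile, on the two adjacent unit intervals. The map $u\mapsto J_L$ is Lipschitz on bounded sets of $H^k$. The quasilinear theory [16] gives a local solution in $H^k$, $k\ge3$, which continues as long as its norm stays bounded.

The following bounds are uniform in $L$ on bounded $\zeta$-intervals. First,
$$n\,\partial_\zeta\|u\|^2=\int c_L'\,U(\Theta_L)\,d\tau\le C.$$
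Next, $J_L$ is bounded, and for $k\ge1$ its $k$-th derivative is bounded in $L^2$ in terms of $\|u\|_{H^{k-1}}$. The calculations (18), (19) and (21) apply with $[\![g]\!]=\iint g\,d\tau\,d\zeta$ and with $u$ in place of both $\mathcal E$ and $v$. There is now no backward wave and no remainder. They bound every $H^k$ norm.

Finally, multiply the equation by $\omega u$, where $\omega=(\eta+e^{4\kappa\tau})^{-1}$. This weight is decreasing, and its derivatives are $O(\omega)$ uniformly in $\eta>0$. Since $0\le U(\theta)\le C\theta^2$,
$$-\int\omega uJ_L=\int(\omega c_L)'\,U(\Theta_L)\le C\int_{-L-1}^{-L}\omega\,\Theta_L^2\le C\int\omega u^2 .$$
With (28), this gives $\partial_\zeta\int\omega u^2\le C\int\omega u^2$. Letting $\eta\to0$ bounds $\|e^{-2\kappa\tau}u\|$.

By the Arzelà–Ascoli theorem, a subsequence converges locally as $L\to\infty$. The weighted bound ensures that $\Theta_L\to\Theta$. The limit solves (13) and satisfies (14).

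For any solution in the class (14), integration by parts gives
$$\|e^{-\kappa\tau}\partial_\tau^ku\|^2\le C\|e^{-2\kappa\tau}u\|\,\|u\|_{H^{2k}}.$$
Hence $|\partial_\tau^ku|\le C\min(1,e^{\kappa\tau})$. By (13), the functions $\Theta$, $\partial_\zeta\Theta$ and $\partial_\zeta^2\Theta$ are $O(e^{\kappa\tau})$ for $\tau<0$, and grow at most polynomially for $\tau>0$.

### 5.5 The error estimate

Let $u$ be any solution in the class (14) with the Fresnel datum. Define
$$e=\mathcal E-u,\qquad b=\mathcal B-nu+\varepsilon^2\partial_\zeta\Theta,\qquad g=\chi_3(\mathcal E^2+\mathcal Eu+u^2).$$
Equations (12) and (13) give $b'+\partial_Xe=0$ and
$$n^2e'+\partial_Xb=-\varepsilon^2\big[(ge)'-\chi_2e'''+J-U_\theta(\Theta)\big]+\varepsilon^4F, \tag{29}$$
where $F=\partial_\zeta^2\Theta-R'$.

Take $\varphi=(1+e^{\kappa\tau})^{-1}$, so that $\varphi'=-\kappa\varphi(1-\varphi)$. By the preceding sections, $g$ and $g'$ are bounded, and
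$$\int_0^{X_1}\varphi\,(e'^2+e''^2+F^2)\,dX\le C,\qquad \min(1,|\Theta|)\le C(1-\varphi).$$

Multiply the two equations by $\varphi b$ and $\varphi e$ respectively, and add them. The left side becomes
$$\big(\tfrac12\varphi(n^2e^2+b^2)\big)'+\partial_X(\varphi eb)-\tfrac12\varphi'(ne-b)^2,$$
and its last term is nonnegative. For the infrared term, (11) and Young's inequality give
$$\begin{aligned}\varphi e\,(J-U_\theta(\Theta))&\ge(\varphi\,\mathcal U)'+\varphi(1-\varphi)\big[\kappa\,\mathcal U-C(|e|+\nu)\,\mathcal U^{1/2}\big]\\ &\ge(\varphi\,\mathcal U)'-C\varphi(1-\varphi)(e^2+\nu^2).\end{aligned}$$
The factor $\varphi(1-\varphi)$ is integrable in $X$, uniformly in $T$. The other terms are handled by (28), where $-\frac32\varphi'e'^2\ge0$. We are led to the functional
$$\mathcal D=\int_0^{X_1}\Big\{\tfrac12\varphi(n^2e^2+b^2)+\varepsilon^2\Big[\varphi\,\mathcal U+\tfrac12\varphi ge^2+\chi_2\big(\tfrac12\varphi e'^2-\varphi ee''+\varphi'ee'-\tfrac12\varphi''e^2\big)\Big]\Big\}dX.$$
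For small $\varepsilon$ it satisfies
$$\mathcal D\ge\frac14\int_0^{X_1}\varphi\,(e^2+b^2)\,dX-C\varepsilon^4,$$
$$\mathcal D'\le C\varepsilon^2\Big(\int_0^{X_1}\varphi e^2dX+\varepsilon^4+\nu^2\Big)+\varphi eb\big|_{X=0}-\varphi eb\big|_{X=X_1}. \tag{30}$$

At $T=T_0$, and at $X=X_1$, the medium is at rest and $\tau\le-1/\varepsilon$. So $\mathcal D(T_0)$ and the flux at $X_1$ are exponentially small.

At $X=0$, the vacuum equations give $\mathcal E+\mathcal B=2f_\varepsilon(T)$. The Fresnel datum then yields
$$e+b=2(f_\varepsilon-f)+\varepsilon^2\partial_\zeta\Theta(0,T).$$
Since $eb\le(e+b)^2/4$, the time integral of the flux at $X=0$ is at most $C\varepsilon^4$.

Gronwall's lemma on the interval $T_0\le T\le Z\varepsilon^{-2}$ now gives $\int\varphi(e^2+b^2)\,dX\le C(\varepsilon^4+\nu^2)$. This is (15).

The function $e$ is uniformly Lipschitz in $X$. Interpolation between $L^2$ and $W^{1,\infty}$ gives the pointwise bound. That bound identifies $u(\zeta,\tau)$ as the limit of $\varepsilon^{-1}E$, which proves uniqueness in (i). ∎

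## 6 Soliton solutions

### 6.1 The two-soliton solution

Suppose that, for some $a\ge0$ and $\lambda>0$,
$$U=a(1-\cos\lambda\theta),\qquad \chi_3=-\tfrac12\lambda^2\chi_2.$$
This covers every purely ultraviolet medium with $\chi_3<0$. It also covers two-level infrared atoms without permanent dipole, and mixed media that meet the matching condition.

Then $\Phi=\lambda\Theta$ satisfies the integrable equation of Konno, Kameyama and Sanuki [18],
$$2n\,\partial_\zeta\partial_\tau\Phi-\chi_2\Big(\partial_\tau^4\Phi+\tfrac32(\partial_\tau\Phi)^2\partial_\tau^2\Phi\Big)+a\lambda^2\sin\Phi=0.$$
Its known breather [3] is
$$\Theta=\frac4\lambda\arctan\Big(\frac{\mathrm{Re}\,p}{\mathrm{Im}\,p}\,\frac{\sin\mathrm{Im}\,\eta}{\cosh\mathrm{Re}\,\eta}\Big),\qquad \eta=p\tau-\frac\zeta{2n}\Big(\frac{a\lambda^2}p-\chi_2p^3\Big).$$
The value $p=1+4i$ gives the two-cycle pulses of [1].

This solution belongs to the class (14) when $0<2\kappa<\mathrm{Re}\,p$. The theorem therefore applies to the incident pulse $f=(1+n)u(0,\tau)/2$. The exact field follows the breather, with the error (15), over any prescribed number of its periods.

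### 6.2 Half-cycle solitons

For a general infrared medium, (13) gives a criterion for the existence of an analogue of the $2\pi$ pulse.

**Proposition.** *Let $\mu=0$ and $[m,\rho_0]\ne0$. Equation (13) has a nonzero travelling wave $u(\tau-c\zeta)$ in the class (14), for some $\kappa>0$, if and only if the differences $m_a-m_b$ with $Q_a\rho_0Q_b\neq0$ are commensurate. In that case it exists for every $c>0$. Its area is $\pm2\pi/\gamma$, where $\gamma$ is the greatest common divisor of these differences.*

*Proof.* A travelling wave satisfies $c\,\Theta'^2=U(\Theta)$ and $\Theta(-\infty)=0$. Since $U\ge0$, a nonzero wave needs $c>0$.

By (10), $U(\theta)=0$ exactly when $e^{im\theta}$ commutes with $\rho_0$. This means that $(m_a-m_b)\theta\in2\pi\mathbb Z$ for all the pairs in the statement. By (10) and $[m,\rho_0]\neq0$, these zeros of $U$ are exactly double.

In the commensurate case, quadrature gives a monotone $\Theta$ joining $0$ to $\pm2\pi/\gamma$, with exponential tails. Otherwise $0$ is the only zero, and $\Theta$ runs to $\pm\infty$. Then $\int u^2d\tau=\big|\int_0^{\pm\infty}\sqrt{U/c}\,d\theta\big|$, which diverges because $U$ is a nonzero, nonnegative trigonometric polynomial. ∎

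Consider, for example, a ladder of levels with nonzero nearest-neighbour dipoles only, initially in its ground state. With three levels, $m$ has eigenvalues $0,\pm\lambda$, and the soliton always exists. With four levels, the eigenvalues are $\pm\lambda_1,\pm\lambda_2$, and it exists exactly when $\lambda_1/\lambda_2$ is rational.

## 7 Conclusion

A few-cycle pulse in a medium with arbitrarily many ultraviolet and infrared transitions obeys the single equation (13). The ultraviolet levels enter through the three numbers (7), and the infrared levels through the potential (9). The equation has global solutions, which approximate the exact Maxwell-Bloch field with error $O(\varepsilon^2+\delta/\varepsilon)$ over any fixed number of dispersion lengths. This includes the mKdV model and the absorbing sG model of [1], the mKdV–sG model of [2, 3], and their two-cycle solitons.

The constant in (15) depends on $Z$, so the theorem does not assert that a breather survives over infinite distance. We have not treated inverted media, relaxation, transverse or polarization effects, or coupling of the two kinds of transition within one atom.

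## References

[1] H. Leblond and F. Sanchez, Phys. Rev. A **67**, 013804 (2003); arXiv:nlin/0411010.

[2] S. V. Sazonov, JETP **92**, 361 (2001).

[3] H. Leblond, S. V. Sazonov, I. V. Mel'nikov, D. Mihalache and F. Sanchez, Phys. Rev. A **74**, 063815 (2006).

[4] H. Leblond, D. Kremer and D. Mihalache, arXiv:1102.1285.

[5] H. Triki, H. Leblond and D. Mihalache, Opt. Commun. **285**, 3179 (2012).

[6] H. Leblond, H. Triki and D. Mihalache, Phys. Rev. A **86**, 063825 (2012).

[7] S. V. Sazonov and N. V. Ustinov, Phys. Rev. A **98**, 063803 (2018).

[8] J.-L. Joly, G. Métivier and J. Rauch, J. Differential Equations **166**, 175 (2000).

[9] D. Alterman and J. Rauch, SIAM J. Math. Anal. **34**, 1477 (2003).

[10] W. Ben Youssef and T. Colin, Math. Model. Numer. Anal. **34**, 873 (2000).

[11] D. Pelinovsky and G. Schneider, arXiv:1108.5970.

[12] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

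[13] A. M. Dykhne and G. L. Yudin, Sov. Phys. Usp. **21**, 549 (1978).

[14] A. Lenard, J. Stat. Phys. **19**, 575 (1978).

[15] J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, Proc. Amer. Math. Soc. **143**, 3407 (2015).

[16] T. Kato, Lecture Notes in Math. **448**, 25 (Springer, 1975).

[17] T. Kato, Adv. Math. Suppl. Stud. **8**, 93 (1983).

[18] K. Konno, W. Kameyama and H. Sanuki, J. Phys. Soc. Jpn. **37**, 171 (1974).
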